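\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\subjclass[2020]{Primary 03C10, 12H10, 03C60. Secondary 11G25, 13A35.}
\keywords{difference field, ACFA, Galois formula, Frobenius automorphism, primitive recursive}
\title[Effective quantifier elimination for ACFA and Frobenius]{An elementary proof of effective quantifier elimination for ACFA and Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}}
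\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{abstract}
We give a short proof of Toma\v{s}i\'c's theorem that quantifier elimination down to direct Galois formulae is primitive recursive, both for ACFA and for fields with powers of Frobenius. The proof uses neither direct images of Galois covers nor the twisted Lang--Weil estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fried and Sacerdote \cite{FS} introduced Galois stratification to obtain a primitive recursive decision procedure for finite fields. For the theory ACFA of existentially closed difference fields, Macintyre \cite{Mac} and Chatzidakis and Hrushovski \cite{CH} showed that every formula is equivalent to one which quantifies only over finitely many algebraic elements. Their argument gives no bound on the search for that formula. Toma\v{s}i\'c \cite[Section~6]{Tom} proved that
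\begin{quote}
a primitive recursive procedure turns any first-order formula into a \emph{direct Galois formula}, equivalent to it in all models of ACFA and in all fields $(\bar\F_p,x\mapsto x^q)$ with $q$ above a computed threshold.
\end{quote}
The precise statements are Theorems~\ref{main-acfa} and~\ref{main-frob} below.

The proof in \cite{Tom}, the only one we know, carries a Galois stratification through every quantifier. This requires Galois closures, pushforwards and Stein factorisations for correspondences, and a direct image theorem. The Frobenius case also requires an effective form of Hrushovski's twisted Lang--Weil estimate \cite{Hr}, which rests on Deligne's purity theorem. The proof given here uses none of these. Its inputs are the axioms of ACFA, B\'ezout's inequality, quantifier elimination for algebraically closed fields, and textbook commutative algebra.

\subsection{Elimination without covers}
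Let $W$ be a closed correspondence. A step going back to Cohn \cite[Chapter~8, no.~14]{Cohn}, also used in \cite[2.2.1]{HrMM} and \cite{Tom}, chooses an irreducible component of $W$ and cuts it down without losing any of its points $(u,\sigma u)$. Then $W$ contains such a point exactly when the step can be repeated a fixed number of times (Lemma~\ref{chain}).

We observe that this criterion, written as a formula in the coefficients of $W$, already eliminates quantifiers, because each choice in it ranges over the finitely many components of an algebraic set. Formulae with such finite quantifiers are easily negated, by the device of listing all candidates that is familiar from finite fields (compare \cite{Kiefe}). Galois covers are needed only once, to rewrite the final answer.

\subsection{Frobenius without cohomology}
The elimination uses a computable finite part of ACFA, so we must show that this part holds for Frobenius beyond a primitive recursive threshold. The proofs that a correspondence meets the graph of Frobenius in \cite{Hr}, \cite{Var} and \cite{SV} are cohomological. Borisov and Sapir \cite{BS} found an elementary proof for polynomial self-maps of affine space.

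We give an elementary proof in general. It yields the existence of a point, which is all we need, and does not count points. After passing to a cone, we construct a trace functional which vanishes on the ideal of the intersection but not on a prescribed element. The treatment of nilpotents by iteration is adapted from \cite[Section~3]{BS}. Traces of operators of this kind appear in Anderson's trace formula \cite{And}. The use of a discriminant is the test element argument of Hochster and Huneke \cite[Section~6]{HH}, and the Wronskian is in the spirit of Stepanov's method \cite{Bom} and of St\"ohr and Voloch \cite{StV}.

\subsection{Organisation of the paper}
Section~\ref{s:corr} proves the solvability criterion, and Section~\ref{s:basic} eliminates quantifiers. Section~\ref{s:gal} rewrites the output as a Galois formula. Section~\ref{s:frob} replaces the appeal to \cite{Hr} and is not needed for ACFA. Section~\ref{s:main} collects the results. The Appendix settles a point about normality of the base ring.

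\section{Correspondences}\label{s:corr}

Throughout, $(F,\varphi)$ denotes an algebraically closed field with an automorphism. To \emph{compute} means to obtain by a primitive recursive procedure.

\subsection{Closed sets of bounded complexity}
A Zariski closed subset of $F^n$ has \emph{complexity at most $d$}, where $d\ge1$, if it is the zero set of some polynomials of degree at most $d$. We use B\'ezout's inequality in the following form.

\begin{fact}[{\cite[Lemma~2, Proposition~3]{Hei}, \cite[Proposition~2.3]{HS}}]\label{bezout}
A closed subset of $F^n$ of complexity at most $d$ has at most $d^n$ irreducible components. Each component, and the closure of its image under any linear map, has complexity at most $d^n$.
\end{fact}

\subsection{Axiom H}
Let $\pi_1,\pi_2:F^n\times F^n\to F^n$ be the projections.

\begin{definition}
Let $V\subseteq F^n\times F^n$ be closed.
\begin{enumerate}
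\item A \emph{solution} of $V$ is a point of $V$ of the form $(u,\varphi u)$.
\item $V$ is \emph{H-direct} if it is irreducible and $\overline{\pi_2V}=\varphi(\overline{\pi_1V})$.
\end{enumerate}
The field $(F,\varphi)$ is \emph{$d$-closed} if, for all $n\le d$, every H-direct $V\subseteq F^n\times F^n$ of complexity at most $d$ has a solution.
\end{definition}

The axioms of ACFA \cite[1.1]{CH} say exactly that $(F,\varphi)$ is $d$-closed for every $d$.

\subsection{A criterion for solvability}
For closed $V\subseteq F^n\times F^n$, put
$$
V^\dagger=V\cap\bigl(\varphi^{-1}(\overline{\pi_2V})\times\varphi(\overline{\pi_1V})\bigr).
$$
Every solution of $V$ lies in $V^\dagger$. An irreducible $V$ with $V^\dagger=V$ is H-direct, since the two factors give the two required inclusions.

\begin{lemma}\label{chain}
Let $W\subseteq F^n\times F^n$ have complexity at most $d_0$, where $d_0\ge n\ge1$. Put $d_{j+1}=d_j^{2n}$, and suppose that $(F,\varphi)$ is $d_{2n+2}$-closed. Then $W$ has a solution if and only if there are $V_0,\dots,V_{2n+1}$ such that $V_0$ is an irreducible component of $W$ and each $V_{j+1}$ is an irreducible component of $V_j^\dagger$.
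\end{lemma}

\begin{proof}
Given a solution, choose at each step a component containing it.

Conversely, suppose the $V_j$ are given. By \ref{bezout} and induction, $V_j$, $\overline{\pi_1V_j}$, $\overline{\pi_2V_j}$ and $V_j^\dagger$ have complexity at most $d_{j+1}$. A descending chain of $2n+2$ irreducible closed subsets of $F^{2n}$ has $V_j=V_{j+1}$ for some $j$. Then $V_j^\dagger=V_j$, so $V_j$ is H-direct and has a solution.
\end{proof}

\section{Basic formulae and first-order formulae}\label{s:basic}

\subsection{Basic formulae}
Formulae are in the language of rings with symbols $\sigma,\sigma^{-1}$ for $\varphi,\varphi^{-1}$. In this section they have no parameters. A \emph{ring formula} is one without $\sigma^{\pm1}$. Variables may be tuples, and $\nabla x$ stands for $(\sigma^ix)_{|i|\le r}$, where $r$ is increased whenever necessary.

\begin{fact}[{\cite[Sections~9.1--9.3]{FJ}}]\label{acf}
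From a ring formula one can compute a quantifier-free ring formula equivalent to it in all algebraically closed fields.
\end{fact}

\begin{definition}
A ring formula $\alpha(v;y)$ is \emph{quasi-finite} if it comes with an integer $\ell$ such that, in every algebraically closed field and for every value of $v$, at most $\ell$ values of $y$ satisfy it. A \emph{basic formula} is one of the form
$$
\exists y\ \rho(\nabla x;y,\sigma y),
$$
where the ring formula $\rho(v;y,y')$ is quasi-finite in the pair $(y,y')$.
\end{definition}

Quantifier-free formulae are basic, with $y$ empty, once $\sigma^{\pm1}$ is moved inside the ring operations.

\begin{lemma}\label{closure}
Let $\psi,\psi'$ be basic and let $\alpha$ be quasi-finite. For each of
$$
\textup{(1)}\ \ \psi\wedge\psi',\qquad
\textup{(2)}\ \ \exists w\,\bigl(\alpha(\nabla x;w)\wedge\psi(x,w)\bigr),\qquad
\textup{(3)}\ \ \neg\psi,
$$
one can compute a basic formula equivalent to it in every $(F,\varphi)$.
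\end{lemma}

\begin{proof}
(1) Concatenate the witnesses.

(2) Write $\psi$ as $\exists y\,\rho(\nabla x,(\sigma^iw)_{|i|\le r};y,\sigma y)$. Take the witness $(w_{-r},\dots,w_r,y)$ and the formula
$$
\bigwedge_{|i|\le r}\bigl(\alpha(\sigma^i\nabla x;w_i)\wedge\alpha(\sigma^{i+1}\nabla x;w_i')\bigr)
\wedge\bigwedge_{-r\le i<r}w_i'=w_{i+1}\ \wedge\ \rho(\nabla x,(w_i)_i;y,y').
$$
It is quasi-finite, with the product of the bounds. Substituting $w_i'=\sigma w_i$ forces $w_i=\sigma^iw_0$. All the clauses involving $\alpha$ then become equivalent to $\alpha(\nabla x;w_0)$, because $\varphi$ is an automorphism.

(3) Write $\psi$ as $\exists y\,\rho(\nabla x;y,\sigma y)$, with bound $\ell$. Let $\beta(v;y_0,\dots,y_\ell)$ say that
$$
\{y_0,\dots,y_\ell\}=\{0\}\cup\{y:\exists y'\,\rho(v;y,y')\}.
$$
For every $v$, this holds for at least one and at most $(\ell+1)^{\ell+1}$ tuples. So $\neg\psi$ is equivalent to
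$$
\exists y_0\dots y_\ell\,\Bigl(\beta(\nabla x;y_0,\dots,y_\ell)\wedge\bigwedge_i\neg\rho(\nabla x;y_i,\sigma y_i)\Bigr).
$$
By \ref{acf} we may take $\rho$ quantifier-free, and then (2) applies.
\end{proof}

\subsection{Elimination of quantifiers}

\begin{theorem}\label{qe}
From any formula $\theta(x)$ one can compute an integer $d$ and a basic formula equivalent to $\theta$ in every $d$-closed field.
\end{theorem}

\begin{proof}
We use recursion on $\theta$. By \ref{closure}, it suffices to treat $\exists w\,\psi(x,w)$ with $\psi$ basic, and this is an existential formula. Put its quantifier-free part in disjunctive normal form and treat each disjunct separately. Replace each inequation $f\ne0$ by $\exists z\,(fz=1)$. Name the transforms of each quantified variable by new variables $u_i$, with equations $\sigma u_i=u_{i+1}$. The formula now says that a closed set
$$
W(x)\subseteq F^n\times F^n
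$$
has a solution. The equations of $W(x)$ have coefficients in $\Z[\nabla x]$ and degree at most some known $d_0\ge n$. Define $d_j$ as in \ref{chain}. We express the criterion of that lemma by a basic formula.

Closed sets of bounded complexity can be quantified over in the language of rings, through the coefficients of their equations. By \ref{bezout}, a closed set $V\subseteq F^{2n}$ of complexity at most $e$ is irreducible if and only if it is non-empty and is not a union of $e^{2n}$ proper closed subsets of complexity at most $e^{2n}$. Its components are its maximal irreducible closed subsets of complexity at most $e^{2n}$. So being a component is expressed by an explicit ring formula.

The \emph{$e$-code} of $V$ is the triple of square matrices in reduced row echelon form whose rows span the spaces of polynomials of degree at most $e$ vanishing on $V$, $\pi_1V$ and $\pi_2V$. It is uniquely determined by $V$, and definable from $V$ by a ring formula. If $c_j$ is the $d_{j+1}$-code of the set $V_j$ in \ref{chain}, then equations for $V_j^\dagger$ are read off from $c_j$, $\varphi c_j$ and $\varphi^{-1}c_j$. The criterion therefore takes the form
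$$
\exists c_0\Bigl(\gamma_0(\nabla x;c_0)\wedge\exists c_1\bigl(\gamma_1(\nabla c_0;c_1)\wedge\dots\wedge\exists c_{2n+1}\,\gamma_{2n+1}(\nabla c_{2n};c_{2n+1})\bigr)\Bigr).
$$
Here $\gamma_j(v;c)$ says that $c$ is the $d_{j+1}$-code of a component of the zero set of the equations, of degree at most $d_j$, read off from $v$. For any $v$ there are at most $d_{j+1}$ such $c$, so $\gamma_j$ is quasi-finite. Applying \ref{closure}(2) from the inside out gives a basic formula.

Take $d$ to be the largest of the numbers $d_{2n+2}$ met along the way. Every step is primitive recursive, hence so is the recursion on $\theta$.
\end{proof}

\section{Galois formulae}\label{s:gal}

The notions in this section are those of \cite{Tom}, written in coordinates.

\subsection{Direct Galois stratifications}

\begin{notation}
Let $R$ be a domain with an injective endomorphism $\varsigma$. A \emph{$\varsigma$-localisation} of $R$ is a ring $R[1/\varsigma^if:i\ge0]$ with $0\ne f\in R$. For an $R$-scheme $Y$, write $Y_\varsigma$ for its base change along $\varsigma$. A field $(F,\varphi)$ is \emph{over $R$} if it is given a homomorphism $(R,\varsigma)\to(F,\varphi)$. Then $\varphi$ maps $Y(F)$ to $Y_\varsigma(F)$.

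The \emph{presentation of order $m$} of difference affine $n$-space is
$$
X_0=(\Af^n)^{m+1},\qquad X_1=\{(u,u')\in X_0\times X_{0\varsigma}:u_i'=u_{i+1}\text{ for }0\le i<m\}.
$$
Thus $(u,\varphi u)\in X_1(F)$ exactly when $u=(x,\varphi x,\dots,\varphi^mx)$ with $x\in F^n$.
\end{notation}

\begin{definition}\label{strat}
A \emph{direct Galois stratification} $\cA$ of this space consists of a finite partition of $X_1$ into locally closed subschemes $T$, together with the following data for each $T$.
\begin{enumerate}
\item A locally closed $S\subseteq X_0$ with $T\subseteq S\times S_\varsigma$. Both $S$ and $T$ are affine, integral and smooth over $R$.
\item Integral finite \'etale Galois covers $Z_0\to S$ and $Z_1\to T$, with groups $G_0$ and $G_1$, and morphisms $\pi_1:Z_1\to Z_0$ and $\pi_2:Z_1\to Z_{0\varsigma}$ lifting the projections of $T$.
\item A $G_1$-stable subset $C$ of $\Sigma=\{g\pi_2:g\in G_0\}$. Here $\gamma\in G_1$ acts by $\tau\mapsto\gamma_0\tau\gamma^{-1}$, where $\gamma_0\in G_0$ is defined by $\pi_1\gamma=\gamma_0\pi_1$.
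\end{enumerate}
Let $(F,\varphi)$ be over $R$, let $x\in F^n$, and put $u=(x,\dots,\varphi^mx)$. Take the $T$ containing $(u,\varphi u)$ and a point $\zeta\in Z_1(F)$ above $(u,\varphi u)$. There is a unique $\tau\in\Sigma$ with $\tau(\zeta)=\varphi(\pi_1\zeta)$. Its $G_1$-orbit is the \emph{local substitution} at $x$. The \emph{direct Galois formula} $\cA^\sharp$ holds at $x$ if this orbit lies in $C$.
\end{definition}

\begin{remark}
If $R$ is normal, so are all the schemes above, and $\cA$ is what \cite{Tom} calls in full a normal almost direct Galois stratification. The order $m$ is left implicit there, but it has to depend on the formula to be expressed. Indeed, the local substitution sees only the restriction of $\varphi$ to the algebraic closure of the field generated by $u$ over the base, and this does not in general determine whether $\varphi^{m+2}x=x$.
\end{remark}

\subsection{Galois formulae associated with basic formulae}
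Let $K$ be the fraction field of $R$, with its elements given as fractions. We call $(R,\varsigma)$ \emph{effective} if $\varsigma$ is bijective, $K$ is perfect, the rings $R\subseteq K$ and the maps $\varsigma^{\pm1}$ are primitive recursive, and factorisations of polynomials in one variable over $K$ can be computed. Computing a stratification means computing equations for all its data.

\begin{fact}[{\cite[Chapter~19]{FJ}, \cite{Sei}}]\label{effective}
Over such a field $K$ one can test membership in a polynomial ideal and find the cofactors, find the prime ideals of the components of an affine variety, and factor polynomials over finitely generated extensions of $K$, all primitive recursively. In particular, splitting fields and Galois groups can be computed.
\end{fact}

\begin{proposition}\label{to-galois}
Let $(R,\varsigma)$ be effective, and let $\psi(x)$ be a basic formula in which some free variables have been replaced by elements of $R$. One can compute a $\varsigma$-localisation $R'$ of $R$ and a direct Galois stratification $\cA$ over $R'$ such that $\psi$ and $\cA^\sharp$ are equivalent in every $(F,\varphi)$ over $R'$.
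\end{proposition}

\begin{proof}
Applying a power of $\varphi$ to $x$ and to the parameters does not change the truth of $\psi$. So we may assume that $\psi$ is $\exists y\,\rho(u;y,\sigma y)$, where $u=(x,\dots,\sigma^mx)$ and $\rho$ has parameters from $R$.

We first work over $K$. To partition an affine variety, we choose in each component a non-empty smooth affine open subset which avoids the other components, shrink it as required below, and repeat on the complement of the chosen sets. The dimension drops in each round, so the loop is bounded.

\emph{Step 1: the covers $Z_0$.}
Partition $X_0$ as follows. Let $S$ be a piece, with generic point $\eta$. Find the finitely many pairs $(y,y')$ satisfying $\rho(\eta;y,y')$: by \ref{acf} each coordinate is a root of a known polynomial over $K(S)$, and we test all tuples of roots. Choose a power $Q$ of the characteristic ($Q=1$ in characteristic zero) such that the coordinatewise $Q$-th powers $(b_j,b_j')$ of these pairs are separable over $K(S)$. They generate a Galois extension $K(S)(\xi)$, whose group $G_0$ permutes them.

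Shrink $S$ until the minimal polynomial of $\xi$ has coefficients in $K[S]$ and unit discriminant, and $K[S][\xi]$ contains the conjugates of $\xi$ and the entries of all $b_j,b_j'$. Then $Z_0=\Spec K[S][\xi]$ is a Galois cover of $S$. Consider the following condition on a geometric point $u$ of $S$:
\begin{equation}\label{list}
\{(b_j(z),b_j'(z))\}_j=\{(y^Q,y'^Q):\rho(u;y,y')\}\quad\text{for all $z\in Z_0$ above $u$.}
\end{equation}
It is a ring formula over $K$ which holds at $\eta$. By \ref{acf}, we can shrink $S$ so that it holds everywhere. Put
$$
E=\{(z,z')\in Z_0\times Z_{0\varsigma}:b_{j\varsigma}(z')=b_j'(z)\text{ for some }j\}.
$$
This closed set is stable under the diagonal action of $G_0$. We have $b_{j\varsigma}(\varphi z)=\varphi(b_j(z))$, and $y'=\varphi y$ is equivalent to $y'^Q=\varphi(y^Q)$. So for $z\in Z_0(F)$ above $u$,
\begin{equation}\label{inE}
\psi(x)\iff(z,\varphi z)\in E.
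\end{equation}

\emph{Step 2: the covers $Z_1$.}
For each $S$, partition $X_1\cap(S\times S_\varsigma)$ as follows. The preimage of a piece $T$ in $Z_0\times Z_{0\varsigma}$ is a $(G_0\times G_0)$-torsor over $T$. It is smooth, so its irreducible components are disjoint. If a component is not contained in $E$, its intersection with $E$ maps onto a proper closed subset of $T$, which we remove. Now each component lies in $E$ or misses $E$.

Let $Z_1$ be one component. It is a Galois cover of $T$, whose group $G_1$ is its stabiliser in $G_0\times G_0$. Let $\pi_1,\pi_2$ be the projections, and put
$$
C=\{g\pi_2:(1,g)Z_1\subseteq E\}.
$$
An element $(g_1,g_2)\in G_1$ sends $g\pi_2$ to $g_1gg_2^{-1}\pi_2$, and $(1,g_1gg_2^{-1})Z_1=(g_1,g_1)(1,g)Z_1$. Hence $C$ is $G_1$-stable. If $(z,z')\in Z_1(F)$ lies above $(u,\varphi u)$ and $gz'=\varphi z$, then $(z,\varphi z)\in(1,g)Z_1$. By \eqref{inE}, $\psi(x)$ holds exactly when $g\pi_2\in C$.

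The rest of $X_1$ consists of the sets $X_1\cap(S\times S'_\varsigma)$ with $S\ne S'$, which contain no point $(u,\varphi u)$. Partition them too, and give each piece the base $X_0$, trivial covers and $C=\emptyset$. This completes the construction over $K$.

\emph{Step 3: clearing denominators.}
The immersions, smoothness, torsor structures and morphisms above are certified by finitely many polynomial identities over $K$, which \ref{effective} provides. We also used that the pieces form partitions, that \eqref{list} holds, and that each $(1,g)Z_1$ lies in or misses $E$. These are ring sentences true in $\bar K$. By \ref{acf}, they follow from the vanishing or non-vanishing of finitely many elements of $K$.

Let $R'$ be the $\varsigma$-localisation at the product of all denominators and non-zero numerators involved. The data are defined over $R'$, and the argument above applies in every $(F,\varphi)$ over $R'$. The schemes remain integral, being flat over $R'$ with integral generic fibres.
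\end{proof}

\section{Fields with powers of Frobenius}\label{s:frob}

In this section $F$ has characteristic $p>0$, $q$ is a power of $p$, and $\varphi_q(x)=x^q$. A quantity is \emph{bounded} in terms of some integers if it is at most a primitive recursive function of them which does not depend on $F$, $p$ or $q$. We say that $q$ is \emph{large} in terms of them if it exceeds such a function.

\subsection{Graded extensions}
Let $P=F[t]=F[t_1,\dots,t_e]$ be a polynomial ring with its usual grading.

\begin{definition}
A \emph{graded extension of size at most $M$} is a graded domain $B=P[w_1,\dots,w_l]$, containing $P$ as a graded subring, such that
\begin{enumerate}
\item $e,l\le M$;
\item each $w_i$ is integral over $P$ and homogeneous of degree between $1$ and $M$;
\item the fraction field $L$ of $B$ is separable over $F(t)$, of degree at most $M$.
\end{enumerate}
We write $B_m$ for the part of degree $m$, which is zero unless $m$ is a non-negative integer. Its dimension is bounded in terms of $M$ and $m$.
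\end{definition}

\begin{remark}\label{graded}
The grading is an action of $F^\times$ on $B$, with $\kappa$ acting on $B_m$ by $\kappa^m$. This action extends to $L$ and defines homogeneous elements there. By equivariance, traces and minimal polynomials of homogeneous elements are homogeneous of the expected degrees. We use two further observations.
\begin{enumerate}
\item The monomials in the $w_i$ with exponents less than $M$ span $L$ over $F(t)$. So $L$ has a basis of homogeneous elements of $B$ of bounded degree.
\item A non-zero homogeneous $v\in L$ which is integral over $P$ divides, in $P[v]$, a non-zero element of $P$ of degree at most $M\deg v$. Indeed, it divides the constant term of its minimal polynomial.
\end{enumerate}
\end{remark}

\begin{lemma}\label{wronskian}
Let $B$ have size at most $M$, let $u_1,\dots,u_r\in B_m$ be linearly independent over $F$, and let $q>Mm$. There is a $B^q$-linear map $\Delta:B\to B$ which kills $u_2,\dots,u_r$ and sends $u_1$ to a non-zero homogeneous element of degree bounded in terms of $M$ and $m$.
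\end{lemma}

\begin{proof}
Let $f_i(t,Y)\in P[Y]$ be the minimal polynomial of $w_i$. Put $\epsilon_i=(\partial f_i/\partial Y)(t,w_i)$ and $\epsilon=\prod_i\epsilon_i$. The element $\epsilon$ is non-zero and homogeneous of bounded degree. Let $s=(s_1,\dots,s_e)$ be new variables. By separability and Hensel's lemma, there is a unique $F$-algebra homomorphism
$$
E:L\to L[[s]],\qquad E(v)=\sum_\beta E_\beta(v)s^\beta,
$$
with $E_0=\mathrm{id}$ and $E(t)=t+\epsilon^2s$. It has three properties.

First, $E(B)\subseteq B[[s]]$. Indeed, Taylor expansion gives
$$
f_i(t+\epsilon^2s,\ w_i+\epsilon_iY)=\epsilon_i^2\bigl(Y+G(s,Y)\bigr),\qquad G\in(s,Y^2)B[s,Y].
$$
Iterating $Y\mapsto-G(s,Y)$ from $0$ produces a root $Y\in(s)B[[s]]$, and $E(w_i)=w_i+\epsilon_iY$ by the uniqueness in Hensel's lemma.

Second, $E_\beta$ raises degrees by $|\beta|(2\deg\epsilon-1)$. This is because uniqueness makes $E$ equivariant when $s$ is given degree $1-2\deg\epsilon$.

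Third, $E_\beta$ is $B^q$-linear for $|\beta|<q$, since $E(b^q)=E(b)^q\equiv b^q$ modulo $(s)^q$.

Choose an $F$-algebra homomorphism $\chi:B\to F$ with $\chi(\epsilon)\ne0$, and consider $\chi E:B\to F[[s]]$. Any non-zero $u\in B_m$ divides a non-zero $g\in P$ of degree at most $Mm$. Since $\chi E(g)=g(\chi(t)+\chi(\epsilon)^2s)$ is a non-zero polynomial of degree at most $Mm$, the series $\chi E(u)$ has order at most $Mm$. Applied to linear combinations of the $u_i$, this shows that the matrix $(\chi E_\beta(u_i))_{|\beta|\le Mm,\,i\le r}$ has rank $r$.

Hence some minor $\det(E_{\beta_j}(u_i))_{i,j\le r}$ with all $|\beta_j|\le Mm$ is non-zero. It is homogeneous of bounded degree, because $r\le\dim B_m$. Let $\Delta(b)$ be this determinant with $b$ in place of $u_1$.
\end{proof}

\begin{lemma}\label{test}
Let $A\subseteq B$ be graded extensions of size at most $M$. There is a non-zero homogeneous $\delta\in P$, of degree bounded in terms of $M$, with the following property. If $u_1,\dots,u_r\in B_m$ are linearly independent over $F$ and $q$ is large in terms of $M$ and $m$, then there is an additive map $\lambda:B\to A$ with
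$$
\lambda(a^qb)=a\lambda(b)\quad(a\in A,\ b\in B),\qquad\lambda(u_1)=\delta,\qquad\lambda(u_i)=0\quad(i>1).
$$
\end{lemma}

\begin{proof}
Let $K\subseteq L$ be the fraction fields. Choose a basis $(v_i)$ of $K$ over $F(t)$ in $A$ as in \ref{graded}(1), and let $\delta=\det(\Tr_{K/F(t)}(v_iv_j))$ be its discriminant.

As $F$ is perfect and $K/F(t)$ is separable, the monomials $t^\alpha$ with $0\le\alpha_i<q$ form a basis of $K$ over $K^q$. Write
$$
v=\sum_\alpha t^\alpha\Lambda_\alpha(v)^q\qquad(v\in K).
$$
Each $\Lambda_\alpha$ is additive, and $\Lambda_\alpha(a^qv)=a\Lambda_\alpha(v)$. The elements $v_i^q$ have discriminant $\delta^q$. So if $v\in K$ is integral over $P$, Cramer's rule gives
$$
\delta^qv\in\sum_iPv_i^q\subseteq\sum_\alpha t^\alpha A^q,
$$
and therefore $\delta\Lambda_\alpha(v)\in A$ for all $\alpha$.

Take $\Delta$ from \ref{wronskian}. By separability and \ref{graded}(1), there is a homogeneous $c\in B$ of bounded degree such that $v=\Tr_{L/K}(c\,\Delta u_1)\ne0$. By \ref{graded}(2), there is $v'\in P[v]$ such that $v'v$ is a non-zero element of $P$ of bounded degree. For large $q$ this degree is less than $q$. Scale $v'$ so that some monomial $t^\alpha$ has coefficient $1$ in $v'v$. Then $\Lambda_\alpha(v'v)=1$, and
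$$
\lambda(b)=\delta\,\Lambda_\alpha\bigl(v'\Tr_{L/K}(c\,\Delta b)\bigr)
$$
has the required properties.
\end{proof}

\subsection{A trace argument}
The element $\delta$ was chosen before the $u_i$, so we are free to let the $u_i$ depend on it.

\begin{proposition}\label{trace}
Let $A\subseteq B$ be graded extensions of size at most $M$. Let $\sigma:A\to B$ be an injective ring homomorphism which restricts to $\varphi_q$ on $F$ and multiplies degrees by an integer $D\ge1$. Let $h\in B$ be non-zero and homogeneous. If $q$ is large in terms of $M$, $D$ and $\deg h$, then $h$ does not lie in the ideal
$$
I=(\sigma(a)-a^q:a\in A)\subseteq B.
$$
\end{proposition}

\begin{proof}
Take $\delta$ from \ref{test}, put $j=\deg\delta$, and choose a basis $a_1=\delta,a_2,\dots,a_r$ of $A_j$. The elements $u_i=h\sigma(a_i)$ have bounded degree $m=\deg h+Dj$. They are linearly independent, since $\sigma$ is injective and $\sigma(F)=F$. Let $\lambda$ be given by \ref{test}. For $b\in B_k$, replace $\lambda(b)$ by its component of degree $j+(k-m)/q$, and extend additively. The properties of $\lambda$ are preserved.

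For $b\in B$ define
$$
T_b:A\to A,\qquad T_b(a)=\lambda(b\,\sigma(a)).
$$
This map is $F$-linear, because $\sigma$ raises scalars to the $q$-th power and $\lambda$ extracts the $q$-th root. If $b\in B_k$, it sends $A_i$ into degree $j+(k+Di-m)/q$. For $q>D$ this degree equals $i$ for at most one $i$. Writing $\pr_i$ for the projection onto $A_i$, we may therefore define an additive map
$$
\tau:B\to F,\qquad\tau(b)=\sum_{i\in\Z}\Tr\bigl(\pr_iT_b|_{A_i}\bigr).
$$

For $a\in A_k$, viewed as a multiplication operator, we have
$$
T_{b\sigma(a)}=T_b\circ a,\qquad T_{ba^q}=a\circ T_b.
$$
The diagonal block of the first operator on $A_i$, and that of the second on $A_{i+k}$, are the two composites of $a:A_i\to A_{i+k}$ and $\pr_iT_b:A_{i+k}\to A_i$. They have the same trace. Hence $\tau(b\sigma(a))=\tau(ba^q)$, and by additivity $\tau$ vanishes on $I$.

On the other hand, only $i=j$ contributes to $\tau(h)$. The map $T_h$ fixes $a_1$ and kills $a_2,\dots,a_r$, so $\tau(h)=1$.
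\end{proof}

\subsection{Axiom H for Frobenius}

\begin{theorem}\label{frobH}
There is a primitive recursive function $N(d)$ such that $(F,\varphi_q)$ is $d$-closed whenever $q>N(d)$.
\end{theorem}

\begin{proof}
Let $V\subseteq F^n\times F^n$ be H-direct of complexity at most $d$, with $n\le d$, and put $U=\overline{\pi_1V}$. All bounds below are in terms of $d$.

\emph{Step 1: reduction to $\dim V=\dim U$.}
Choose a point of $V$ through which the fibres of both projections have dimension $k=\dim V-\dim U$. A general affine subspace of codimension $k$ through this point meets both fibres in finite sets. Let $V'$ be a component, through the point, of the intersection of $V$ with this subspace. Then $\dim V'\ge\dim U$, and each projection of $V'$ has a finite non-empty fibre. So $\dim V'=\dim U$ and $\overline{\pi_iV'}=\overline{\pi_iV}$ for $i=1,2$. By \ref{bezout}, $V'$ has bounded complexity. Replace $V$ by $V'$.

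\emph{Step 2: reduction to the separable case.}
Let $(x,y)$ be a generic point of $V$ over $F$, and choose a transcendence basis $x^*$ among the $x_i$. By \ref{bezout} applied to the projection onto $(x^*,y_i)$, each $y_i$ satisfies a non-trivial equation over $F[x^*]$ of bounded total degree. So $y^Q$ is separable over $F(x)$ for a bounded power $Q$ of $p$. Replace $V$ by $\{(u,v^Q):(u,v)\in V\}$ and $q$ by $qQ$. This preserves H-directness, does not affect solvability, and multiplies the complexity by at most $Q$.

We may thus assume that $y$ lies in the separable closure $\Omega$ of $F(x)$. Since $y$ is a generic point of $\varphi_q(U)$, the map $\varphi_q$ on $F$ extends to an embedding $F(x)\to\Omega$ with $x\mapsto y$. Extend it further to an embedding $\sigma:\Omega\to\Omega$. Multiplying the equation of each $y_i$ by the leading coefficients of the others and by a power of $y_i$, we obtain equations
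$$
g\,y_i^\nu+g_{i1}y_i^{\nu-1}+\dots+g_{i\nu}=0\qquad(1\le i\le n).
$$
Here $g\ne0$ and the $g_{ik}$ are elements of $F[x]$ given by polynomials of degree at most $D$, and $\nu,D\ge1$ are bounded.

\emph{Step 3: passage to the cone.}
Grade the polynomial ring $\Omega[z]$ by the degree in $z$, and extend $\sigma$ to it by
$$
\sigma(z)=gz^D.
$$
This endomorphism is injective and multiplies degrees by $D$. Put
$$
a=(a_0,\dots,a_n)=(z,zx_1,\dots,zx_n),\qquad A^{(j)}=F[a,\sigma a,\dots,\sigma^ja].
$$
The elements $\sigma a_0=gz^D$ and $g_{ik}z^D$ lie in $A^{(0)}$. For $i\ge1$, the element $\sigma a_i=gz^Dy_i$ is a root of
$$
Y^\nu+\sum_{k=1}^{\nu}(g_{ik}z^D)(gz^D)^{k-1}Y^{\nu-k}.
$$
Applying $\sigma^j$, we see that each $\sigma^{j+1}a_i$ satisfies a monic equation of degree at most $\nu$ over $A^{(j)}$.

By Noether normalisation in its separable form \cite[Chapter~V, Theorem~8]{ZS}, there are algebraically independent linear forms $t$ in $a$ such that $A^{(0)}$ is integral over $P=F[t]$ and $F(a)$ is separable over $F(t)$. The locus of $a$ is a component of the zero set of the homogenised equations of $U$. So \ref{bezout}, applied to the projections onto $(t,a_i)$, bounds $[F(a):F(t)]$. Moreover, $\Omega(z)$ is separable over $F(x,z)=F(a)$. It follows that
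$$
A=A^{(n+1)}\subseteq B=A^{(n+2)}
$$
are graded extensions of $P$ of bounded size, with $\sigma(A)\subseteq B$. For large $q$, Proposition~\ref{trace} shows that $h=\sigma^{n+2}z$, which has degree $D^{n+2}$, does not lie in the ideal $I$ defined there.

\emph{Step 4: finding a solution.}
Let $J\subseteq A^{(1)}$ be the ideal generated by the elements $a_i^q-\sigma a_i$. For $q>D$, replacing $a_i^q$ by $\sigma a_i$ lowers degrees, while the monic equations above are homogeneous. So $A^{(1)}/J$ is spanned by the monomials $a^\alpha(\sigma a)^\beta$ with all $\alpha_i<q$ and $\beta_i<\nu$. For large $q$ we get
$$
\dim_FA^{(1)}/J\le(q\nu)^{n+1}\le q^{n+2}.
$$
If $z$ were nilpotent modulo $J$, we would therefore have $z^{q^{n+2}}\in J\subseteq I$. But
$$
h=\sigma^{n+2}z\equiv(\sigma^{n+1}z)^q\equiv\dots\equiv z^{q^{n+2}}\pmod I,
$$
and $h\notin I$. So $z$ is not nilpotent modulo $J$, and there is an $F$-algebra homomorphism $\chi:A^{(1)}\to F$ with $\chi(J)=0$ and $\chi(a_0)\ne0$.

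Then $\chi(\sigma a_0)=\chi(a_0)^q\ne0$ as well, so $\chi$ extends to the localisation of $A^{(1)}$ at $a_0\,\sigma a_0$. This ring contains $x_i=a_i/a_0$ and $y_i=\sigma a_i/\sigma a_0$. The point $(\chi(x),\chi(y))$ lies in $V$, and $\chi(y_i)=\chi(x_i)^q$ for all $i$.
\end{proof}

\section{Effective quantifier elimination}\label{s:main}

\subsection{The main theorems}

\begin{theorem}[Toma\v{s}i\'c]\label{main-acfa}
Let $(k,\varsigma)$ be an effective difference field. From a formula $\theta(x_1,\dots,x_n)$ with parameters in $k$, a primitive recursive procedure computes a direct Galois stratification $\cA$ of difference affine $n$-space over $k$ such that $\theta$ and $\cA^\sharp$ are equivalent in every model of ACFA extending $(k,\varsigma)$.
\end{theorem}

\begin{theorem}[Toma\v{s}i\'c]\label{main-frob}
Let $(R,\varsigma)$ be effective and finitely generated as a difference ring. From a formula $\theta(x_1,\dots,x_n)$ with parameters in $R$, a primitive recursive procedure computes a normal $\varsigma$-localisation $R'$ of $R$, a direct Galois stratification $\cA$ of difference affine $n$-space over $R'$, and an integer $N$, such that $\theta$ and $\cA^\sharp$ are equivalent in every $(F,\varphi_q)$ over $R'$ with $q>N$.
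\end{theorem}

\begin{proof}[Proof of \ref{main-acfa} and \ref{main-frob}]
Regard the parameters as variables, and apply \ref{qe} to get a basic formula and an integer $d$. Substitute the parameters back and apply \ref{to-galois}. The resulting Galois formula is equivalent to $\theta$ in every $d$-closed field over the localised base. Models of ACFA are $d$-closed, and by \ref{frobH} so is $(F,\varphi_q)$ for $q>N=N(d)$.

To make $R'$ normal, localise further at the element given by \ref{normal}. That element depends only on $R$, so it is a constant of the procedure.
\end{proof}

\subsection{Decidability}
The decidability results of \cite{Tom} follow as they do there. Let $T_p^\infty$ be the set of sentences true in $(\bar\F_p,\varphi_q)$ for all sufficiently large $q$. Let $T_0^\infty$ be the set of sentences lying in $T_p^\infty$ for all but finitely many $p$.

\begin{corollary}
The theory of the models of ACFA extending an effective difference field $(k,\varsigma)$ is primitive recursively decidable, and so are $T_p^\infty$ and $T_0^\infty$. For $\theta\in T_0^\infty$, one can compute the finitely many $p$ with $\theta\notin T_p^\infty$, and the finitely many $(p,q)$ such that $\theta\in T_p^\infty$ but $\theta$ fails in $(\bar\F_p,\varphi_q)$.
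\end{corollary}

\begin{proof}
Apply the theorems with $n=0$ over $k$, $\F_p$ and $\Z$ respectively. There is a single stratum, and we claim that $\theta$ belongs to the theory exactly when $C=\Sigma$. For this it suffices to realise each $\tau\in\Sigma$.

Over $k$, the element $\tau$ is an embedding between finite extensions of $k$ which extends $\varsigma$. It extends to an automorphism of $\bar k$, and then to a model of ACFA. Over $\F_p$, it is induced by infinitely many $\varphi_q$. Over $R'=\Z[1/f]$, the map $\pi_1$ identifies $Z_1$ with $Z_0$ and $\Sigma$ with $G_0$. By Chebotarev's theorem, $\tau$ is a Frobenius element for infinitely many $p$, and for each of them it is induced by infinitely many $\varphi_q$.

If $\theta\in T_0^\infty$, only the primes dividing $f$ can have $\theta\notin T_p^\infty$, and we test these. The number $N$ does not depend on the base ring, so the exceptional pairs have $q\le N$. For each such $q$, replace $\sigma$ by the $q$-th power and use \ref{acf}.
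\end{proof}

\appendix

\section{Normality of the base}

Our strata are smooth over $R'$. The following lemma serves only to make them normal as schemes, as the definitions in \cite{Tom} require.

\begin{lemma}\label{normal}
A ring $(R,\varsigma)$ as in \ref{main-frob} has a normal $\varsigma$-localisation.
\end{lemma}

\begin{proof}
Let the tuple $a$ generate $R$ as a difference ring. Since $\varsigma^{-1}a$ lies in $R$, the tuple $a$ is polynomial in $\varsigma a,\dots,\varsigma^ra$ for some $r$. So $R$ has finite transcendence degree. After lengthening $a$, we may assume that $R$ is algebraic over the subring $\Z[a]$ generated by $a$.

For $0\ne f\in\Z[a]$, let $R_0$ be $\Z[a,1/f]$ in characteristic zero, and its perfect closure in characteristic $p$. In both cases $R_0$ lies in the perfect field $K=\operatorname{Frac}R$. Choose $f$ so that $R_0$ is normal and the entries of $\varsigma a$ are roots of monic polynomials over $R_0$ with unit discriminants.

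Adjoining a root of such a polynomial to a normal domain gives an \'etale extension. This preserves normality, and in characteristic $p$ it preserves perfectness. By induction, the rings $R_{j+1}=R_j[\varsigma^{j+1}a,1/\varsigma^{j+1}f]$ are normal and contain $\varsigma^{j+1}R_0$.

Let $R'$ be the $\varsigma$-localisation of $R$ which inverts $f$ and, in characteristic $p$, the denominators of $a^{1/p}$. In the latter case $R'$ is perfect. Thus $R\subseteq\bigcup_jR_j\subseteq R'$, so $R'$ is a localisation of a normal domain.
\end{proof}

\end{document}
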